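\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem*{lemma}{Lemma}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\HH}{\mathbb H}
\newcommand{\cT}{\mathcal T}
\newcommand{\cX}{\mathcal X}
\newcommand{\cV}{\mathcal V}
\newcommand{\fsp}{\mathfrak{sp}}
\newcommand{\ot}{\otimes}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\tr}{tr}
\newcounter{topic}
\newcommand{\topic}[1]{\bigskip\noindent\refstepcounter{topic}\thetopic.\ {\em #1}:}

\begin{document}
\title{COMPLETENESS OF SPACE-TIME DUALITIES}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We classify the algebraic dualities of the classical partition sum for generic
families of Abelian gauge theories on four-manifolds. They are generated by
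electric-magnetic duality and by exchanges of tensor factors, of the kind induced by
permuting the factors of a product manifold. We also determine the full duality group,
for every smooth four-manifold and any number of photons.
\end{abstract}

The classical partition sum of a $U(1)^r$ gauge theory depends on a four-manifold $M$
and on a coupling matrix $\tau$. The same sum occurs in toroidal sigma-models at genus
$r$. It is known to obey several kinds of identities:

\begin{itemize}
\item {\em Electric-Magnetic Duality}: acts on $\tau$ by integral symplectic
transformations \cite{w,v}.
\item {\em Lattice Isometries}: act on the cohomology of $M$, and become T-duality in
the sigma-model (see the review \cite{gpr}).
\item {\em Triality}: permutes the modulus of a world-sheet torus and the two moduli
of a target torus \cite{dvv}. Versions at higher genus appear in \cite{gmr}.
\item {\em Space-Time $\leftrightarrow$ Coupling Dualities}: trade the geometry of $M$
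for the couplings. Giveon and Porrati obtained them by permuting the factors of a
ten-dimensional product manifold \cite{gp,talk}.
\item {\em Partial Symmetries}: act on a sublattice of fluxes, at isolated couplings
and special metrics \cite{mmst}.
\end{itemize}

Giveon and Porrati closed \cite{gp,talk} by asking for all the symmetries, and for
their origin in higher dimensions. The works above exhibit identities, and we know of
none which proves that a list is complete. Here we prove completeness for the
classical sum, among identities that are algebraic in the moduli. There are four
results, whose terms are defined in part 1.

\begin{itemize}
\item Every duality is an isometry for the natural metric on moduli (Theorem 1).
\item A duality from a generic family to any family without spectators is an
isomorphism of integral charge lattices. It is therefore a composite of factor
exchanges and electric-magnetic duality (Theorem 2).
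\item If the geometry or the coupling on either side is mobile, the duality is a single
exchange $(A\ot B,\,C\ot D)\leftrightarrow(A\ot C,\,B\ot D)$ (Theorem 3). The dualities
that \cite{gp,talk} derive from self-dual forms are cases in which one factor is
trivial.
\item On the whole moduli space, triality is the only duality that mixes geometry with
couplings (Theorem 4).
\end{itemize}

For instance, one photon on $2\C P^2\#\overline{\C P}{}^2$ has as its moduli space a
product of two upper half-planes, one for the geometry and one for the coupling. By
Theorem 4, no duality interchanges them.

The main outside tool is the Ax--Schanuel theorem of Mok, Pila and Tsimerman
\cite{mpt}. We first construct the exchanges, and then prove that nothing else occurs.

\topic{Flux Sums, Star Lattices and Dualities}
a {\em star lattice} is a lattice of positive rank with two forms. The first is a
unimodular integral form $q$, symmetric ($\epsilon=1$) or alternating ($\epsilon=-1$).
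The second is a positive definite symmetric real form $G(x,y)=q(x,*y)$, with
$*^2=\epsilon$. It follows that $*$ preserves $q$ and that $\det G=1$. The middle
cohomology of a closed oriented Riemannian manifold, modulo torsion, is the basic
example. Tensor products of star lattices are star lattices.

The {\em moduli space} of $q$ is the set of all such $G$. For symmetric $q$ it is
$O(b_+,b_-)/O(b_+)\times O(b_-)$. We allow all its points; on a smooth four-manifold,
those coming from metrics are dense \cite{sc}. For alternating $q$ it is the Siegel
half-space $\HH_r$. The point $\tau=\tau_1+i\tau_2$ corresponds to
$\Gamma_\tau=\Z^r\oplus\Z^r$, with
\begin{equation}\label{gam}
q=m\cdot n'-n\cdot m',\qquad
\|(m,n)\|^2=m^t\tau_2m+(n+\tau_1m)^t\tau_2^{-1}(n+\tau_1m).
\end{equation}
An isomorphism $\Gamma_\tau\to\Gamma_{\tau'}$ is the same as an element
$\gamma\in Sp(2r,\Z)$ with $\tau'=\gamma\tau$. Put $\sigma(m,n)=m\cdot n \bmod 2$. The
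elements preserving $\sigma$ form the {\em theta group} $\Theta_r$. Since
$\sigma(x+y)=\sigma(x)+\sigma(y)+q(x,y)$, the function $\sigma$ is fixed by its values
on a basis.

A {\em theory} is a pair $(L,\tau)$. Here $L=H^2(M,\Z)/{\rm torsion}$ is a symmetric
star lattice of rank $b$, with matrices $Q$ and $G$, and $\tau\in\HH_r$. Up to a
constant, its classical partition sum is \cite{w,v}
\begin{equation}\label{Z}
Z=\theta(\Omega)=\sum_{m\in\Z^N}e^{i\pi m^t\Omega m},\qquad
\Omega=Q\ot\tau_1+iG\ot\tau_2,\qquad N=br .
\end{equation}
We write $\Gamma=\Gamma_\tau$ and $\Lambda=L\ot\Gamma$, and denote the star of
$\Lambda$ by $J$. Because $QG^{-1}Q=G$, the substitution $(m,n)\mapsto(m,Qn)$ in
(\ref{gam}) gives
\begin{equation}\label{tens}
\Lambda\cong\Gamma_\Omega,\qquad \sigma(x\ot y)=Q(x,x)\,\sigma(y).
\end{equation}
For $\gamma\in Sp(2N,\Z)$ with lower blocks $c,d$, the transformation law is \cite{ig}
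\begin{equation}\label{law}
\theta(\gamma\Omega)=\zeta\,\det(c\Omega+d)^{1/2}
\sum_{v\in\Z^N+\delta}e^{i\pi v^t\Omega v+2\pi i v\cdot\eta},\qquad \zeta^8=1 .
\end{equation}
Here $\delta,\eta\in\{0,\frac12\}^N$, the integer $4\delta\cdot\eta$ is even, and
$\delta=\eta=0$ exactly when $\gamma\in\Theta_N$.

In a {\em family} $\cT$ of theories, $Q$ and $r$ are fixed. The entries of $G$ and
$\tau$ are real-analytic algebraic functions of a parameter $t$, which ranges over a
connected open subset of a real vector space. We assume $Z\not\equiv0$. Two families
$\cT,\cT'$ with the same parameter are {\em dual} if $Z'/Z$ is an algebraic function
of $t$. A prefactor must be allowed because of (\ref{law}). Some restriction such as
algebraicity is also needed, since every flow along the level sets of $Z$ preserves
$Z$.

Three properties of families will be used.
\begin{itemize}
\item A family is {\em generic} if $J(t)$ is not constant, and no proper Lie subalgebra
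of $\fsp(\Lambda_\R)$ defined over $\Q$ contains all the $J(t)$.
\item A {\em spectator} is a nonzero rational subspace of $\Lambda_\R$ that all $J(t)$
preserve, and on which $J(t)$ is constant. A generic family has none.
\item A family of star lattices is {\em mobile} if the only rational matrices commuting
with all the operators $*^{-1}\partial *\!/\partial t_i$ are scalars.
\end{itemize}

\topic{Four-Factor Exchanges and Self-Dual Forms in $10D$ and $14D$}
an {\em exchange} consists of four families of star lattices and $t$-independent
isomorphisms
\begin{equation}\label{ex}
L=A\ot B,\quad \Gamma=C\ot D,\qquad\quad L'=A\ot C,\quad \Gamma'=B\ot D .
\end{equation}
Transposing $B$ and $C$ identifies $\Lambda$ with $\Lambda'$. The symmetry of the forms
leaves two types, and both give dualities.

In {\em type I}, $A,B,C$ are symmetric and $D=\Gamma_S$. By (\ref{tens}) we may take
\[
\tau=Q_C\ot S_1+iG_C\ot S_2,\qquad \tau'=Q_B\ot S_1+iG_B\ot S_2 .
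\]
Then $\Omega$ and $\Omega'$ differ by a permutation of indices, so $Z'=Z$.

In {\em type II}, $A$, $B=\Gamma_{S'}$ and $C=\Gamma_S$ are alternating, and $D$ is
symmetric. We may take
\[
\tau=Q_D\ot S_1+iG_D\ot S_2,\qquad \tau'=Q_D\ot S'_1+iG_D\ot S'_2 .
\]
By (\ref{tens}), both $\sigma$ and $\sigma'$ vanish on every product of four vectors,
so they agree. Hence $\Omega'=\gamma\Omega$ with $\gamma\in\Theta_N$, and (\ref{law})
shows that the families are dual.

Suppose the symmetric factors come from four-manifolds and the alternating ones from
Riemann surfaces. Then $\Lambda$ is a K\"unneth summand of
\[
H^7(M_A\times M_B\times M_C\times\Sigma_D)\quad\hbox{or}\quad
H^5(\Sigma_A\times\Sigma_B\times\Sigma_C\times M_D),
\]
and $Z$ is the theta function of a self-dual form in that flux sector \cite{w5}. The
exchange permutes two factors of the product. This mechanism is the one of
\cite{gp,talk}. Their $10D$ duality is type I with $A=\Z$ and $D=H^1(T^2)$. Their $6D$
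duality is type II with $D=\Z$ and $A=H^1(T^2)$.

For an example with four nontrivial factors, let $A,B,C$ be odd lattices of signatures
$(1,2)$, $(1,2)$, $(1,3)$, and let $D$ have rank two. The exchange relates $U(1)^4$ on
$5\C P^2\#4\overline{\C P}{}^2$ to $U(1)^3$ on $7\C P^2\#5\overline{\C P}{}^2$.

The next lemma supplies generic families. We say that a star lattice {\em varies
freely} if it fills an open subset of its moduli space. By analyticity, the linear span
of its stars is then invariant under the connected isometry group of $q$. This gives:

\medskip\noindent
(S) {\em If an alternating lattice varies freely, its stars span $\fsp$. If an
indefinite symmetric lattice varies freely, the span of its stars contains all
traceless self-adjoint operators.}

\medskip\noindent
Indeed, these two representations are irreducible, and differences of stars are
traceless. The one exception to irreducibility is symmetric rank two, where two distinct
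stars already span the traceless plane.

\begin{lemma}
Let $\Lambda$ be an alternating tensor product of star lattices which vary freely and
independently. Suppose that every symmetric factor is indefinite or of rank one, and
that at most one symmetric factor has rank two. Then the family is generic.
\end{lemma}

\begin{proof}
Work over $\C$, omit the factors of rank one, and let $\mathfrak g$ be the Lie algebra
generated by the $J(t)$. Put $e_x=x\,q(x,\cdot)$. Then $e_{x\ot y}=e_x\ot e_y$, and for
alternating $q$
\begin{equation}\label{br}
[e_v,e_w]=q(v,w)\,(e_{v+w}-e_v-e_w).
\end{equation}
By (S), the span of the stars of a factor contains $e_x$ for all $x$ in the alternating
case, and for all null $x$ in the symmetric case. Apart from symmetric rank two, these
vectors form an irreducible cone which spans the factor. Let $P$ be the set of tensor
products of such vectors, leaving out the symmetric factor of rank two. It is again an
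irreducible spanning cone, so $q(v,w)\ne0$ on a dense subset of $P\times P$.

If there is no symmetric factor of rank two, then $e_v\in\mathfrak g$ for all $v\in P$.
If there is one, then $\mathfrak g$ contains $[*\ot e_v,*\ot e_w]=1\ot[e_v,e_w]$.
Dividing by $q(v,w)$ and letting $w\to v$ gives $1\ot e_v\in\mathfrak g$. With (S),
this gives $e_x\ot e_v\in\mathfrak g$ for every $x$ in that factor, and we replace $P$
by the set of these $x\ot v$.

The sums of $n$ elements of $P$ also form an irreducible spanning cone. By (\ref{br}),
density and induction on $n$, we get $e_v\in\mathfrak g$ for all $v\in\Lambda_\C$. These
operators span $\fsp(\Lambda_\C)$.
\end{proof}

A product of freely and independently varying factors is mobile if each factor is
alternating, of rank one, or indefinite of rank at least three. The reason is that the
operators $*^{-1}d*$ generate the isometry algebras of the factors, which act
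absolutely irreducibly. So an exchange that meets the conditions of the Lemma has $L$ or
$\Gamma$ mobile. This covers the example above, and the $K3\times T^2\times K3$ duality
of \cite{gp,talk}.

\topic{Every Duality Is an Isometry}
the first theorem needs no genericity.

\begin{theorem}
Let $\cT,\cT'$ be any two dual families. Then
$(\det\tau_2')^{b'/4}|Z'|$ is a constant multiple of $(\det\tau_2)^{b/4}|Z|$. Moreover,
the two families induce the same metric
\[
ds^2=r\,\tr(G^{-1}dG)^2+b\,\tr(\tau_2^{-1}d\tau\,\tau_2^{-1}d\bar\tau)
\]
on the parameter space.
\end{theorem}

We use Theorems 1.2 and 1.3 of \cite{mpt}, in the following form.

\medskip\noindent
(AS) {\em Let $\Delta\backslash\cX$ be a connected Shimura variety, with Harish-Chandra
coordinates $z$ on $\cX$ and generators $\phi_j$ of its field of modular functions. Let
$\phi_j^{(\nu)}$ be their $z$-derivatives of orders $0,1,2$. These generate a field
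$\mathcal F$ of transcendence degree $e=\dim{\rm Aut}\,\cX$ over $\C$. Let
$\cV\subset\cX$ be an irreducible analytic subvariety, contained in no proper weakly
special subvariety, with the $\phi_j$ regular at some point of $\cV$. Then the
restrictions of $z$ and the $\phi_j^{(\nu)}$ to $\cV$ generate a field of transcendence
degree at least $e+\dim\cV$.}

\begin{proof}[Proof of Theorem 1]
{\em The domain.} Let $\mathfrak h\subset\fsp(\Lambda_\Q)\oplus\fsp(\Lambda'_\Q)$ be the
smallest rational Lie algebra whose real span contains all the pairs $(J,J')(t)$. There
are only countably many rational subspaces. Hence, for very general $t$, the single
pair $(J,J')(t)$ lies in no smaller rational subalgebra.

So $\mathfrak h_\C$ is generated by the ${\rm Aut}(\C)$-conjugates of this pair. Each
conjugate is tangent to an algebraic torus, so $\mathfrak h$ is algebraic. It is
therefore the Lie algebra of the Hodge group of the abelian variety with period matrix
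$\Omega\oplus\Omega'$.

We use the standard theory of this group \cite{mo}. It is reductive, and the family,
being connected, lies in one orbit of its connected group of real points. This orbit is
a Hermitian symmetric domain, holomorphically embedded in $\HH_N\times\HH_{N'}$. It is a
product with one factor for each $\Q$-simple ideal of $\mathfrak h$. The weakly special
subvarieties through a point with the full Hodge group are obtained by freezing some of
these factors.

Freeze exactly those factors in which the family is constant. Call the resulting domain
$\cX$, and let $H$ be the connected semisimple $\Q$-group belonging to the remaining
factors. We may assume that $\cX$ is not a point. Choose a neat arithmetic subgroup
$\Delta\subset H(\R)^+$ contained in $\Theta_N\times\Theta_{N'}$. It is Zariski dense in
$H$, because no $\Q$-simple factor of $H$ is compact \cite{bo}.

\smallskip
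{\em The ratio as an element of $\mathcal F$.} Let $\mathcal L,\mathcal L'$ be the
bundles of modular forms of weight one in $\Omega,\Omega'$. They extend to homogeneous
algebraic line bundles on the compact dual $\hat\cX$. This is a product of irreducible
factors $\hat\cX_i$, each with Picard group $\Z$. Let $\kappa_i$ be their canonical
bundles. For suitable integers $k>0$ and $k_i$ we have
\[
(\mathcal L'\ot\mathcal L^{-1})^{4k}\cong\textstyle\bigotimes_i\kappa_i^{k_i}.
\]
The isomorphism is equivariant, since $H$ has no nontrivial characters. By
(\ref{law}), $s=(\theta(\Omega')/\theta(\Omega))^{8k}$ is a nonzero $\Delta$-invariant
meromorphic section of this bundle on $\cX$. Let $dz_i$ be the coordinate volume form
of the $i$-th factor. Then
\[
s=f\,\textstyle\bigotimes_i(dz_i)^{k_i},\qquad
f=h(z)\,\big(\theta(\Omega')/\theta(\Omega)\big)^{8k},
\]
where $h$ is rational and has no zeros or poles on $\cX$.

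We now adapt a Jacobian argument of Bertrand and Zudilin \cite{bz}. Differentiate the
$\phi_j$ along the $i$-th factor. Some maximal minor $W_i$ of the resulting matrix is
nonzero, and $W_i\,dz_i$ is a $\Delta$-invariant section of $\kappa_i$. Homogeneous
bundles and their equivariant maps are algebraic on $\Delta\backslash\cX$ \cite{mu}, and
both $s$ and the $W_i\,dz_i$ are rational sections. Thus $f/\prod_i W_i^{k_i}$ is a
modular function, and $f\in\mathcal F$.

\smallskip
{\em The function $f$ is constant.} Restrict the family to a line segment through a
very general $t_0$, in a general direction. Every rational factor of $\cX$ moves along
this segment. Its image therefore lies in an irreducible algebraic curve
$\cV\subset\cX$ which is contained in no proper weakly special subvariety. Choose the
$\phi_j$ regular at the image of $t_0$; the function $f$ is regular there too.

Put $E=\C(z|_\cV)$, a field of transcendence degree one, and
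$R=\C[\phi_j^{(\nu)},f]$. Then $R\ot_\C E$ is a finitely generated domain of dimension
$e$ over $E$. By (AS), its image under restriction to $\cV$ has dimension at least $e$.
A proper quotient of such a domain has smaller dimension, so restriction is injective.

Duality says that $f|_\cV$ is algebraic over $E$. By injectivity, the powers of $f$ are
linearly dependent over $E$ in $R\ot_\C E$, and hence over $\C$ in $R$. So $f$ is
constant.

\smallskip
{\em Conclusion.} The section $s$ is now rational on $\hat\cX$. Being invariant under
$\Delta$, it is invariant under $H$, so its invariant norm is constant. That is,
\begin{equation}\label{norm}
(\det{\rm Im}\,\Omega')^{1/4}\,|\theta(\Omega')|
={\rm const}\cdot(\det{\rm Im}\,\Omega)^{1/4}\,|\theta(\Omega)|
\qquad\hbox{on all of }\cX .
\end{equation}
Since $\det{\rm Im}\,\Omega=(\det\tau_2)^b$, this is the first claim.

The function $-\log\det{\rm Im}\,\Omega$ is a K\"ahler potential for the Siegel metric
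\[
\tr\big(({\rm Im}\,\Omega)^{-1}d\Omega\,({\rm Im}\,\Omega)^{-1}d\bar\Omega\big)
=\tfrac12\tr\,(dJ)^2,
\]
with a normalization independent of $N$. Applying $\partial\bar\partial\log$ to
(\ref{norm}), away from the zeros of the theta functions, gives
\begin{equation}\label{iso}
\tr\,(dJ')^2=\tr\,(dJ)^2\qquad\hbox{on }\cX .
\end{equation}
Substitute (\ref{Z}), and use $(G^{-1}Q)^2=1$ and $\tr G^{-1}dG=0$. The Siegel metric
becomes $ds^2$, which proves the second claim.
\end{proof}

\topic{Dualities of Generic Families Are Integral}
only one of the two families has to be generic.

\begin{theorem}
Let $\cT$ be generic, and let $\cT'$ be any family without spectators. They are dual if
and only if $br=b'r'$ and $\Omega'(t)=\gamma\,\Omega(t)$ for a constant
$\gamma\in\Theta_N$. Equivalently, there is a $t$-independent isomorphism of star
lattices $\varphi:\Lambda\to\Lambda'$ which preserves $\sigma$.
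\end{theorem}

\begin{proof}
Sufficiency follows from (\ref{law}). For necessity, keep the notation of the previous
proof.

By genericity, $\mathfrak h$ projects onto $\fsp(\Lambda_\Q)$. Being reductive, it is the
sum of the kernel and of an ideal $\{(x,\rho(x))\}$, where $\rho$ is a rational
representation of $\fsp(\Lambda_\Q)$ on $\Lambda'_\Q$. As $J$ is not constant,
$\cX=\HH_N\times\cX_0$, with $\Omega$ as first coordinate. Along $\cX_0$ the operator $J$
is constant, and by (\ref{iso}) so is $J'$. Thus $\cX_0$ is a point, and on $\cX=\HH_N$
\[
J'=\rho(J)+j_0,
\]
where $j_0\in\fsp(\Lambda'_\R)$ is constant and commutes with $\rho$.

Equation (\ref{iso}) now says that $\rho$ has the same Dynkin index as the standard
representation. The index is additive, and on an irreducible representation it is
proportional to the dimension times the Casimir eigenvalue. Among nontrivial
irreducible representations of $\fsp(2N)$, the standard one has the least dimension and
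strictly the least Casimir eigenvalue. So $\rho$ is the standard representation plus a
trivial one. The trivial part would be a spectator, and is therefore zero.

Hence $\rho(x)=gxg^{-1}$ for a rational isomorphism $g$. By Schur's lemma, $j_0=0$ and
$g$ preserves the alternating forms up to a factor. This factor is positive because
$J'=gJg^{-1}$. So $\Omega'=\gamma\Omega$ for a rational symplectic similitude $\gamma$,
and (\ref{norm}) holds for all $\Omega\in\HH_N$.

The group $Sp(2N,\Z)$ is transitive on rational Lagrangian subspaces. We can therefore
write $\gamma\Omega=\gamma_0(u^t\Omega u+\beta)$, with $\gamma_0\in Sp(2N,\Z)$, $u$ real
and invertible, and $\beta$ real and symmetric. Apply (\ref{law}) to $\gamma_0$.
Holomorphic functions with proportional absolute values are proportional, so
(\ref{norm}) becomes
\[
\sum_{v\in\Z^N+\delta}e^{i\pi v^t\beta v+2\pi iv\cdot\eta}\;e^{i\pi(uv)^t\Omega(uv)}
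=c\sum_{m\in\Z^N}e^{i\pi m^t\Omega m},\qquad c\neq 0 .
\]
The terms $v$ and $-v$ have equal coefficients, because $4\delta\cdot\eta$ is even. So
nothing cancels, and comparison of frequencies gives $u(\Z^N+\delta)=\Z^N$. Hence
$\delta=0$ and $u\in GL(N,\Z)$.

Comparison of coefficients gives $c=1$ and $v^t\beta v+2v\cdot\eta\in2\Z$ for all
integral $v$. By polarization, $\beta$ is integral. Thus $\gamma$ acts as an element of
$Sp(2N,\Z)$. Repeating the comparison with this element as $\gamma_0$, and with $u=1$
and $\beta=0$, gives $\delta=\eta=0$. So it lies in $\Theta_N$.
\end{proof}

The type I exchange with $A=C=\Z$ takes $(L,\tau)$ to the $U(1)^N$ theory on $\C P^2$
with coupling $\Omega$. Theorem 2 therefore writes the duality as the chain
\[
(M,\tau)\ \leftrightarrow\ (\C P^2,\Omega)\ \leftrightarrow\
(\C P^2,\gamma\Omega)\ \leftrightarrow\ (M',\tau'),
\]
made of two exchanges and one electric-magnetic transformation.

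\topic{The Geometrical Origin of Dualities}
when one of the lattices is mobile, this chain collapses to a single exchange.

\begin{theorem}
Let $\cT$ be generic, and let $\varphi:L\ot\Gamma\to L'\ot\Gamma'$ be a $t$-independent
isomorphism of star lattices. Suppose that at least one of $L,\Gamma,L',\Gamma'$ is
mobile. Then there are star lattices $A,B,C,D$ satisfying {\rm(\ref{ex})}, and $\varphi$
is the transposition of $B$ and $C$.
\end{theorem}

Maps of this shape between Hilbert spaces are the criss-cross channels of \cite{dhw},
where they are characterized by an entropy condition. The first step below is a variant
of the classical factorization of irreducible linear groups \cite{dy}. The third step
shows that the factors exist over $\Z$.

\begin{proof}
Identify $\Lambda$ with $\Lambda'$ by $\varphi$, and put $V=\Lambda_\Q$. We regard the
rational algebras $\End L$, $\End\Gamma$, $\End L'$, $\End\Gamma'$ as subalgebras of
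$\End V$.

\smallskip
{\em The common symmetry group.} Consider the algebraic $\Q$-group
\[
K=\{(u,v,u',v')\in O(L)\times Sp(\Gamma)\times O(L')\times Sp(\Gamma'):\
u\ot v=u'\ot v'\}.
\]
It acts on $V$ with finite kernel, and for every $t$ the four stars form a real point
of $K$. The linear span of the image of $K(\C)$ is an algebra defined over $\Q$ which
contains every $J(t)$. By genericity it contains $\fsp(V_\C)$. So $K$ is irreducible on
$V_\C$, and hence reductive. Let $\mathfrak k$ be its complex Lie algebra.

The Casimir operator of $[\mathfrak k,\mathfrak k]$, formed with the Killing form,
commutes with $K$. It is therefore a scalar on $V_\C$. Take irreducible
$[\mathfrak k,\mathfrak k]$-submodules of $L_\C$ and $\Gamma_\C$, with highest weights
$\lambda,\mu$ and Casimir eigenvalues $c_\lambda,c_\mu$. On their tensor product, the
normalized trace of the Casimir operator is $c_\lambda+c_\mu$. Its value on the highest
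vector is $c_\lambda+c_\mu+2(\lambda,\mu)$. Hence $(\lambda,\mu)=0$.

Nonzero dominant weights of a simple Lie algebra have positive inner product. So every
simple ideal of $\mathfrak k$ acts trivially on $L$ or on $\Gamma$. In the same way, it
acts trivially on $L'$ or on $\Gamma'$.

\smallskip
{\em Four algebras.} Suppose that $\Gamma$ is mobile; the argument is the same in the
other three cases. The logarithmic derivatives of the stars belong to $\mathfrak k$, which
is defined over $\Q$. So the commutant of $\mathfrak k$ on $\Gamma_\C$ consists of scalars.
By complete reducibility, $\Gamma_\C$ is irreducible under $\mathfrak k$, and hence under
$[\mathfrak k,\mathfrak k]$.

The simple ideals that act nontrivially on $\Gamma$ therefore generate
$\End\Gamma_\C$. Each of them lies in $\End L'_\C$ or in $\End\Gamma'_\C$. It follows that
$\End\Gamma$ is generated by the commuting rational algebras
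\[
\mathcal C=\End\Gamma\cap\End L',\qquad \mathcal D=\End\Gamma\cap\End\Gamma' .
\]
The radical of either would generate a nilpotent ideal of $\End\Gamma$, and the centre
of either is central in $\End\Gamma$. So both are central simple, and
$\End\Gamma=\mathcal C\ot\mathcal D$.

Let $\mathcal A$ be the commutant of $\mathcal C$ in $\End L'$, and let $\mathcal B$ be
the commutant of $\mathcal D$ in $\End\Gamma'$. By the double centralizer theorem, these
are central simple and
\[
\End L'=\mathcal A\ot\mathcal C,\qquad \End\Gamma'=\mathcal B\ot\mathcal D,\qquad
\End L=\mathcal A\ot\mathcal B .
\]

\smallskip
{\em Four lattices.} Let $F$ be a number field that splits the four algebras, and let
$A_F,B_F,C_F,D_F$ be their simple modules. Then (\ref{ex}) holds for the vector spaces
over $F$. The two resulting descriptions of $V_F$ differ by the transposition and a
scalar, which we absorb.

Let $\mathcal O$ be a principal ideal domain with fraction field $F$. Choose nonzero
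$x\in C_F$ and $y\in D_F$, and intersect $\Lambda_{\mathcal O}$ with
$A_F\ot B_F\ot x\ot y$. Computing this intersection in both descriptions gives
\[
L_{\mathcal O}\ot\big(\Gamma_{\mathcal O}\cap F(x\ot y)\big)=
\big(L'_{\mathcal O}\cap(A_F\ot x)\big)\ot\big(\Gamma'_{\mathcal O}\cap(B_F\ot y)\big).
\]
The second factor on the left is free of rank one. Therefore
\begin{equation}\label{fac}
L_{\mathcal O}=A_{\mathcal O}\ot B_{\mathcal O}
\end{equation}
for suitable lattices in $A_F$ and $B_F$.

Let $\mathfrak o$ be the order of those elements of $\mathcal A$ which preserve $L$. Take
for $\mathcal O$ the localization of the integers of $F$ at any nonzero prime. By
(\ref{fac}), $\mathfrak o\ot\mathcal O$ is the full matrix ring of $A_{\mathcal O}$. So no
prime divides the discriminant of $\mathfrak o$, and $\mathcal A$ splits at every finite
place.

The local invariants of a central simple algebra add up to zero, and an algebra which
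splits at all places is a matrix algebra \cite{re}. Thus $\mathcal A$ is a matrix algebra
over $\Q$. By symmetry, so are $\mathcal B$, $\mathcal C$ and $\mathcal D$.

We may now take $F=\Q$ and $\mathcal O=\Z$. Then (\ref{fac}) gives $L=A\ot B$, and
likewise $\Gamma=C\ot D$. From $L'\ot\Gamma'=(A\ot C)\ot(B\ot D)$ it follows that $L'$
and $\Gamma'$ equal $A\ot C$ and $B\ot D$, up to reciprocal rational factors. We absorb
these factors as well.

\smallskip
{\em The forms.} The form $q$ of $\Lambda$ is a product for the grouping $AB|CD$, and
also for the grouping $AC|BD$. Fixing the arguments in $C$ and $D$ shows that the form
of $L$ is a product, and likewise for $\Gamma$. So $q$ is proportional to
$q_A\ot q_B\ot q_C\ot q_D$. Each factor is proportional to its transpose, and hence is
symmetric or alternating.

Scale each factor to be integral and primitive. Their product is then primitive and
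equals $\pm q$, so each factor is unimodular. Choose the signs of $q_B,q_C,q_D$ to match
the forms of $L,L',\Gamma$, in that order. The form of $\Gamma'$ then matches too.

The same argument factors the positive form of $\Lambda$ into four positive definite
symmetric forms, which we normalize to determinant one. For each factor put
$*=q^{-1}G$. The tensor product of the four operators $*^2$ is $-1$. So each is a real
scalar, of absolute value one by the determinants. Its sign is $\epsilon$, because
$q(*x,*^2x)=G(*x,*x)>0$ and $q(*x,x)=\epsilon\,G(x,x)$. Thus $A,B,C,D$ are star lattices.
\end{proof}

\topic{The Full Duality Group and Triality}
let each of $Q,Q'$ be indefinite, or plus or minus the identity matrix. By Donaldson's
theorem \cite{do}, this covers all smooth closed oriented four-manifolds with $b_2>0$.
It also covers all Narain lattices.

\begin{theorem}
Let $\Phi:(G,\tau)\mapsto(G',\tau')$ be an algebraic diffeomorphism between connected
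open subsets of the full moduli spaces of $(Q,r)$ and $(Q',r')$. Then
$(Z'\circ\Phi)/Z$ is algebraic if and only if $\Phi$ is a composite of the following:
\begin{enumerate}
\item[(a)] an integral isometry of intersection forms;
\item[(b)] an element of $Sp(2r,\Z)$ if $Q$ is even, or of $\Theta_r$ if $Q$ is odd;
\item[(c)] the orientation reversal $(Q,G,\tau)\mapsto(-Q,G,-\bar\tau)$;
\item[(d)] the triality map $(\Gamma_T\ot\Gamma_U,\,S)\mapsto(\Gamma_T\ot\Gamma_S,\,U)$,
which occurs only when $r=1$ and $Q$ is even of signature $(2,2)$.
\end{enumerate}
In particular, such a duality forces $r'=r$ and $Q'\cong\pm Q$.
\end{theorem}

\begin{proof}
The maps (a)--(c) are dualities by (\ref{Z})--(\ref{law}), and (d) is an exchange of
type II.

For the converse, note that a full family has no spectators. Indeed, rescaling
$\tau_2$ changes $J$ by an invertible operator. Also $\Gamma$ is mobile. By the Lemma,
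the family is generic if $Q$ is indefinite or $b=1$. Otherwise it is not generic, since
$J\in1\ot\fsp(\Gamma_\R)$.

Suppose first that one of the two families is generic. By Theorem 2 the other is
generic too, and by Theorem 3 the duality is an exchange. Each of the four products in
(\ref{ex}) varies freely.

Consider one of these products, with factors of ranks $k$ and $l$. Its positive forms
lie in the tensor product of the two spaces of symmetric forms. This subspace has
codimension $\binom k2\binom l2$ among all symmetric forms. By (S), either one factor has
rank one, or $k=l=2$ and the product is symmetric. In the latter case the product is
indefinite, so it has at least three moduli. A symmetric lattice of rank two has at most
one, so both factors must be alternating.

In type I, apply this to $C\ot D$ and $B\ot D$. It shows that $B$ and $C$ have rank one.
After (c), if needed, $\varphi$ is the product of an isomorphism $L\to L'$ and an
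isomorphism $\Gamma\to\Gamma'$. By (\ref{tens}), the second must preserve $\sigma$ when
$Q$ is odd. This gives (a) and (b).

In type II, it shows that $D$ has rank one and that $A,B,C$ have rank two. Reversing the
signs of all four forms if needed, we have $q_D=1$. This is (d), up to (a) and (b).

It remains to treat two definite forms with $b,b'\ge2$. After (c), we have
$Z=\theta(\tau)^b$ and $Z'=\theta(\tau')^{b'}$. Comparing dimensions gives $r=r'$. By
Theorem 1, $\Phi$ is an isometry between $b$ times and $b'$ times the Siegel metric.
Comparing scalar curvatures gives $b=b'$. Then $\theta(\tau')/\theta(\tau)$ is algebraic,
and the case $b=1$ applies.
\end{proof}

\topic{Limits of the Classification}
genericity cannot be dropped from Theorem 2. Take $L=L'=\Z$, and let $\tau,\tau'$ be
$S\in\HH_1$ times the Gram matrices of $E_8\oplus E_8$ and $D_{16}^+$. Then $Z=Z'$, by
Witt's identity \cite{wi}. A constant isomorphism $\Lambda\to\Lambda'$ would intertwine
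the actions of $\fsp(\Gamma_S)$. It would then give an isometry between these two
lattices, and there is none.

Spectators must also be excluded. At fixed $G$, adding a decoupled photon of fixed
coupling changes $N$, but only multiplies $Z$ by a constant. We do not know whether
mobility can be dropped from Theorem 3.

The theorems concern the classical sum. The fluctuations multiply it by a power of
$\det\tau_2$ and by a function of the Riemannian metric \cite{w,mmst}. So the theorems
also apply to the quantum partition functions when the metrics are fixed and only the
couplings vary. We make no claim about the determinants when the metrics vary.

\bigskip\noindent
In summary:
\begin{itemize}
\item Every algebraic duality of the classical sum preserves the metric on moduli.
\item For generic families, and in the absence of spectators, every such duality is
built from factor exchanges and electric-magnetic duality.
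\item If one lattice is mobile, a single exchange suffices. Its two types are those of
a self-dual form on a product manifold in $14D$ and in $10D$.
\item Dualities which change $r$, or change $Q$ by more than a sign, exist only on proper
subfamilies of at least one of the two theories. On the full moduli spaces, only
triality mixes space-time with couplings.
\end{itemize}

\end{document}
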